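\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{classification}{Classification Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\title{A short proof that the rack and\\ its canonical class classify links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fenn, Rourke and Sanderson showed that a framed link in the 3--sphere is determined by its fundamental rack and canonical class. We give a short and complete proof. One explicit cocycle reads the longitudes from the class. One lemma on mod~2 homology then deals with split links and also drives the construction of a homeomorphism of exteriors. Bordism, free products and Kneser's conjecture are not used, and Waldhausen's rigidity theorem is not assumed.

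\textbf{AMS Classification}\quad 57K10; 57K12, 57K30
\end{abstract}

\section{Introduction}

All links are framed and lie in the oriented sphere $S^3$, and isotopies carry framings with them. We work in the PL category.

In \cite{FR} Fenn and Rourke attach to a link $L$ its \emph{fundamental rack} $\Gamma(L)$, a framed version of the quandle of Joyce and Matveev \cite{Joyce,Matveev}. A diagram of $L$ gives a map from $S^2$ to the \emph{rack space} $B\Gamma(L)$ of \cite{Trunks,Space}, and the homotopy class of this map is the \emph{canonical class} $c(L)$. The rack alone cannot tell a link from its reversed mirror image. In \cite{RS} Rourke and Sanderson announced, as joint work with Fenn, that the class supplies everything that is missing.

\begin{classification}[Fenn--Rourke--Sanderson]
Let $L$ and $M$ be links in $S^3$. If some rack isomorphism $\phi\colon\Gamma(L)\to\Gamma(M)$ carries $c(L)$ to $c(M)$, then $L$ is isotopic to $M$.
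\end{classification}

The proof outlined in \cite{RS} interprets $\pi_2$ of the rack space as a bordism group and so obtains a labelled bordism from $L$ to $M$. It splits the links using free products of racks and Kneser's conjecture, pulls the bordism apart, and applies Waldhausen's theorem \cite{Wald} to the pieces. The closest later work is by Eisermann, who treats the quandle analogue for knots in \cite{E1} and for links in \cite{E2}. He develops a covering theory for quandles, computes their second homology, and identifies the class with the longitudes. The classification then again rests on Waldhausen's theorem.

We keep Eisermann's idea that the class records the longitudes, but we need no covering theory and compute no homology group: a single telescoping product is enough. Split links are handled by passing to sublinks, without decomposing any group, rack or bordism. Finally, the map of exteriors which arises is already a homeomorphism on the boundary. For such maps Waldhausen's induction is short and has no exceptional cases, so we give it in full. The substantial results quoted are the loop theorem, the sphere theorem and the existence of hierarchies.

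The paper is arranged as follows. In section 2 we show that $\phi$ induces an isomorphism of groups which preserves meridians and longitudes. In section 3 we prove the mod~2 lemma and use it to extend homeomorphisms from the boundary of a manifold. The theorem is deduced in section 4, and section 5 contains some remarks.

\section{The canonical class and the longitudes}

\subsection*{The rack and the class of a diagram}

We recall the definitions from \cite{FR,RS}. The framing identifies a neighbourhood of each component of $L$ with $S^1\times D^2$. This orients the meridians, and we orient the component so that it links them positively. The \emph{framing curve} is the parallel $S^1\times\{1\}$. Let $G(L)$ be the fundamental group of the exterior.

An element of $\Gamma(L)$ is a homotopy class of paths in the exterior from a framing curve to the basepoint, where the initial point may slide along the curve. The group $G(L)$ acts on the right by concatenation. The \emph{meridian} $\mu(a)$ and \emph{longitude} $\lambda(a)$ of $a\in\Gamma(L)$ are the loops which run back along $a$, go once round the meridian or the framing curve respectively, and return along $a$. The rack operation is $a^b=a\cdot\mu(b)$. It is immediate that the orbits correspond to the components of $L$ and that
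\begin{equation}\label{conj}
\mu(a\cdot g)=g^{-1}\mu(a)g,\qquad \lambda(a\cdot g)=g^{-1}\lambda(a)g.
\end{equation}
By following the initial point through a homotopy we see that the stabiliser of $a$ is the cyclic group generated by $\lambda(a)$.

Now let $L$ be given by a diagram, with the framing curves just above the link and the basepoint high above it. Each arc defines an element of $\Gamma(L)$, namely the path going straight up. At a crossing with upper arc $b$ the lower arcs are $a$ and $a^b$, say. The Wirtinger presentation of $G(L)$ has a generator $\mu(a)$ for each arc and a relation $\mu(a^b)=\mu(b)^{-1}\mu(a)\mu(b)$ for each crossing. Suppose that a component runs through the arcs $a_0,a_1,\dots,a_k=a_0$, passing from $a_{j-1}$ to $a_j$ under the arc $b_j$ at a crossing of sign $\ep_j$. Then
\begin{equation}\label{walk}
a_j=a_{j-1}\cdot\mu(b_j)^{\ep_j},\qquad
\lambda(a_0)=\mu(b_1)^{\ep_1}\cdots\mu(b_k)^{\ep_k}.
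\end{equation}

The space $B\Gamma(L)$ has a square for each pair $(a,b)$ of rack elements and a cube for each triple $(a,b,c)$. Up to sign the cellular boundary of this cube is
\begin{equation}\label{bdy}
(a,b)+(a^b,c)-(a,c)-(a^c,b^c).
\end{equation}
The map representing $c(L)$ takes a small square around each crossing onto the corresponding square $(a,b)$, and takes the rest of $S^2$ into the 1--skeleton. So the Hurewicz image $[L]\in H_2(B\Gamma(L))$ of $c(L)$ is represented by
\[
\sum_{\text{crossings}}\ep\,(a,b),
\]
where $\ep$ is the sign of the crossing. (Reversing the orientation of $S^2$ would negate the class of every link, which does not affect the theorem.)

\begin{lemma}\label{group}
A rack isomorphism $\phi\colon\Gamma(L)\to\Gamma(M)$ induces an isomorphism $\psi\colon G(L)\to G(M)$ such that, for all $a$ and $g$,
\[
\psi(\mu(a))=\mu(\phi(a)),\qquad \phi(a\cdot g)=\phi(a)\cdot\psi(g).
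\]
\end{lemma}

\begin{proof}
Define $\psi$ on the Wirtinger generators by the first formula. The relations are respected, by \eqref{conj} and because $\phi(a^b)=\phi(a)^{\phi(b)}$. This last equation is also the second formula for a generator $g=\mu(b)$, so that formula holds for all $g$. Every orbit contains an arc, so by \eqref{conj} the first formula holds for all $a$. The same construction for $\phi^{-1}$ gives the inverse of $\psi$.
\end{proof}

\subsection*{A cocycle}

Fix $x\in\Gamma(L)$, and for each $a$ in the orbit of $x$ choose $g_a\in G(L)$ with $x\cdot g_a=a$. Define
\[
\theta(a,b)=g_a\,\mu(b)\,g_{a^b}^{-1}
\]
if $a$ is in this orbit, and $\theta(a,b)=1$ otherwise. The element $\theta(a,b)$ fixes $x$. Since the stabiliser of $x$ is abelian, $\theta$ extends to a homomorphism from the 2--chains of $B\Gamma(L)$ to this stabiliser.

\begin{lemma}\label{cocycle}
$\theta$ is a cocycle, and $\theta[L]=\lambda(x)$.
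\end{lemma}

\begin{proof}
Let $a$ be in the orbit of $x$. Since $\mu(b)\mu(c)=\mu(c)\mu(b^c)$, both $\theta(a,b)\,\theta(a^b,c)$ and $\theta(a,c)\,\theta(a^c,b^c)$ are equal to $g_a\,\mu(b)\mu(c)\,g_d^{-1}$, where $d=(a^b)^c$. So $\theta$ kills the boundaries \eqref{bdy}.

A crossing contributes to $\theta[L]$ only if its lower arcs lie on the component of $x$. List these crossings as in \eqref{walk}. The $j$th gives the chain $(a_{j-1},b_j)$ if $\ep_j=1$, and $-(a_j,b_j)$ if $\ep_j=-1$. In both cases the value of $\theta$ is $g_{a_{j-1}}\mu(b_j)^{\ep_j}g_{a_j}^{-1}$. The product telescopes to $g_{a_0}\lambda(a_0)g_{a_0}^{-1}$, which is $\lambda(x)$ by \eqref{conj}.
\end{proof}

Say that $L$ and $M$ are \emph{matched} if there are elements $x_1,\dots,x_r\in\Gamma(L)$ and $y_1,\dots,y_r\in\Gamma(M)$, one for each component, and an isomorphism $\psi\colon G(L)\to G(M)$ such that
\[
\psi(\mu(x_i))=\mu(y_i),\qquad\psi(\lambda(x_i))=\lambda(y_i)\qquad(1\le i\le r).
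\]
The numbering then puts the sublinks of $L$ and $M$ in correspondence.

\begin{corollary}\label{match}
If a rack isomorphism $\phi$ carries $[L]$ to $[M]$, then $L$ and $M$ are matched.
\end{corollary}

\begin{proof}
Take $\psi$ from lemma \ref{group}. Given $x\in\Gamma(L)$, form $\theta$ as above. Form the cocycle $\theta'$ for $M$ using the element $\phi(x)$ and the choices $g_{\phi(a)}=\psi(g_a)$. Then $\theta'(\phi(a),\phi(b))=\psi(\theta(a,b))$, and so
\[
\lambda(\phi(x))=\theta'[M]=\theta'(\phi_*[L])=\psi(\theta[L])=\psi(\lambda(x)).
\]
Since $\phi$ is a bijection on orbits, we may choose one $x_i$ in each orbit and put $y_i=\phi(x_i)$.
\end{proof}

\section{Extending a homeomorphism of the boundary}

In this section manifolds are compact and orientable, and submanifolds of codimension one are proper and two-sided. The following lemma will be used three times.

\begin{lemma}\label{one}
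Let $f\colon Z\to Y$ be a map of $n$--manifolds which restricts to a homeomorphism $\partial Z\to\partial Y$. If $Y$ is connected, then at most one component of $Z$ has non-empty boundary.
\end{lemma}

\begin{proof}
Since $H_n(Y,\partial Y;\Z_2)=\Z_2$, the only unions of components of $\partial Y$ which are null-homologous mod~2 in $Y$ are $\emptyset$ and $\partial Y$. For each component $C$ of $Z$, the set $f(\partial C)$ is such a union.
\end{proof}

\subsection*{Standard tools}

A 3--manifold is \emph{irreducible} if every 2--sphere in it bounds a ball. By a \emph{cut} in a connected manifold we mean a connected, non-separating, $\pi_1$--injective submanifold of codimension one with non-empty boundary. We quote three results.

\textbf{Loop theorem} \cite[chapters 4 and 6]{Hempel}\quad If some component of a surface $E$ in a 3--manifold is not $\pi_1$--injective, then there is an embedded disc $D$ in the interior of the manifold such that $D\cap E=\partial D$ and $\partial D$ bounds no disc in $E$.

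\textbf{Sphere theorem} \cite[chapter 4]{Hempel}\quad A connected irreducible 3--manifold has $\pi_2=0$. If its boundary is non-empty, it is homotopy equivalent to a 2--complex and is therefore aspherical.

\textbf{Hierarchies} (Haken; see \cite[theorem 1.2]{Wald})\quad A connected irreducible 3--manifold with non-empty boundary can be reduced to a ball by a finite sequence of cuts.

A connected surface with non-empty boundary is likewise aspherical, and is reduced to a disc by finitely many cuts.

\textbf{Observation}\quad Let $V'$ be obtained from $V$ by a cut. Then $\pi_1(V')$ injects into $\pi_1(V)$, which is an HNN extension of it. If $V$ is an irreducible 3--manifold then so is $V'$. For the cut is connected and reaches $\partial V$, so it misses any ball in the interior of $V$ whose boundary it misses.

\subsection*{The induction}

The next result is a special case of theorems of Nielsen ($n=2$) and Waldhausen ($n=3$); see \cite[chapter 13]{Hempel}. The method is Waldhausen's, and the surgery in step 1 goes back to Stallings.

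\begin{proposition}\label{extend}
Let $X$ and $Y$ be connected $n$--manifolds with non-empty boundary, where $n\le3$, and suppose both are irreducible if $n=3$. Let $f\colon X\to Y$ be injective on $\pi_1$ and restrict to a homeomorphism $\partial X\to\partial Y$. Then $f$ is homotopic rel $\partial X$ to a homeomorphism.
\end{proposition}

\begin{proof}
The case $n=1$ is clear. We use induction on $n$ and, for given $n$, on the number of cuts needed to reduce $Y$ to a ball. All homotopies are rel $\partial X$.

If $Y$ is a ball then so is $X$, because it is simply connected ($n=2$) or irreducible and bounded by a sphere ($n=3$). The cone on $f|\partial X$ is then the required homeomorphism.

Otherwise let $F$ be the first cut. Make $f$ transverse to $F$, so that $E=f^{-1}(F)$ is a submanifold and $f(p,t)=(f(p),t)$ on bicollars of $E$ and $F$. By the observation and the sphere theorem, $Y-F$ is aspherical and $\pi_1$--injective in $Y$. Since $Y$ is aspherical too, any redefinition of $f$ on the interior of an $n$--ball can be achieved by a homotopy.

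\emph{Step 1: making the components of $E$ $\pi_1$--injective, when $n=3$.} Suppose one of them is not, and take $D$ from the loop theorem. A ball neighbourhood $B$ of $D$ meets $E$ in an annulus, whose boundary circles bound disjoint proper discs $D_0,D_1$ in $B$. The images of these circles are null-homotopic in $Y$, hence in $F$. Keeping $f|\partial B$ fixed, map $D_0$ and $D_1$ into $F$ and extend over their bicollars by the product formula. The rest of $B$ consists of three balls whose boundaries map into $Y-F$, and we map these balls into $Y-F$, using $\pi_2(Y-F)=0$.

The effect is to surger $E$ along $D$. For a component $C$ of $E$ put $k(C)=2-\chi(C)$, which is positive unless $C$ is a sphere. The surgery either lowers one of the numbers $k(C)$ by 2, or replaces it by two positive numbers with sum $k(C)$. So $\sum k(C)^2$ falls and the process stops.

\emph{Step 2: removing the closed components of $E$.} Let $C$ be one. If $n=3$ then $\pi_1(C)$ injects into $\pi_1(Y)$, hence into the free group $\pi_1(F)$, and so $C$ is a sphere. If $n=2$ then $C$ is a circle mapped into the arc $F$, so it is null-homotopic in $X$. In both cases $C$ bounds an $n$--ball in $X$. The boundary of a slightly larger ball maps into $Y-F$. It is null-homotopic in $Y$, and therefore in $Y-F$. Redefine $f$ on this ball so as to miss $F$. This removes $C$ and creates no new component.

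\emph{Step 3: cutting.} Every component of $E$ now has boundary, so $E$ is connected by lemma \ref{one}, applied to $f|E\colon E\to F$. This map is injective on $\pi_1$, by step 1 or because $E$ is an arc. By induction on $n$ it is homotopic rel $\partial E$ to a homeomorphism. Performing the homotopy level by level in the bicollar, and tapering it off towards the ends, we make $f|E$ a homeomorphism while keeping $f^{-1}(F)=E$.

Cut along $E$ and $F$ to obtain a map $f'\colon X'\to Y'$ which restricts to a homeomorphism of boundaries. Every component of $X'$ has boundary, so $X'$ is connected by lemma \ref{one}. Thus $E$ is a cut. By the observation $f'$ is injective on $\pi_1$, and $X'$ and $Y'$ are irreducible if $n=3$. By induction $f'$ is homotopic rel $\partial X'$ to a homeomorphism, and regluing completes the proof.
\end{proof}

\section{Proof of the Classification Theorem}

A non-empty link is \emph{irreducible} if no 2--sphere in its complement separates its components. Its exterior is then irreducible, by Alexander's theorem that a 2--sphere in $S^3$ bounds a ball on each side.

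\begin{lemma}\label{irred}
If $L$ and $M$ are matched and $M$ is irreducible, then $L$ is irreducible and is isotopic to $M$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the exteriors of $L$ and $M$, so that $\pi_2(Y)=0$. Represent the $x_i$ by arcs which meet each other only at the basepoint and meet $\partial X$ only at their initial points. Choose a homeomorphism $h$ between the tubular neighbourhoods of $L$ and $M$ which respects the framings and the orientations of the components, and which takes the initial point of each $x_i$ to that of $y_i$.

Let $K$ be the union of $\partial X$ and the arcs. Define $f\colon K\to Y$ by using $h$ on $\partial X$ and sending the arc $x_i$ along the path $y_i$. The complex $K$ is connected, and $\pi_1(K)$ is generated by the loops $\mu(x_i)$ and $\lambda(x_i)$. So $f_*$ is the composite of $\pi_1(K)\to G(L)$ with $\psi$. It follows that $f$ extends over the 2--skeleton of $X$ so as to induce $\psi$. It then extends over $X$, because $\pi_2(Y)=0$.

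Suppose that a sphere in $X$ separates the components of $L$. Cut $X$ along it and cap off with two balls, over which $f$ extends since $\pi_2(Y)=0$. The resulting manifold has two components, each with non-empty boundary, and this contradicts lemma \ref{one}. Hence $L$ is irreducible.

By proposition \ref{extend}, $h$ now extends to a homeomorphism of $S^3$. The extension carries $L$ to $M$ as framed links, and it preserves orientation because $h$ does. An orientation-preserving homeomorphism of $S^3$ is isotopic to the identity \cite[chapter 3]{PL}, so $L$ is isotopic to $M$.
\end{proof}

Now suppose that $\phi$ carries $c(L)$ to $c(M)$. Then it carries $[L]$ to $[M]$, and $L$ and $M$ are matched by corollary \ref{match}.

Deleting the $i$th component of each link factors out the normal closures of $\mu(x_i)$ and $\mu(y_i)$, and these correspond under $\psi$. Therefore \emph{corresponding sublinks of $L$ and $M$ are matched}. By lemma \ref{irred}, applied in both directions, a sublink of $L$ is irreducible if and only if the corresponding sublink of $M$ is, and the two are then isotopic. In particular the maximal irreducible sublinks, or \emph{blocks}, of $L$ and $M$ correspond and are isotopic in pairs.

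A sphere which splits a link has each irreducible sublink on one side of it, so repeated splitting divides the link exactly into its blocks. By Alexander's theorem and the disc theorem \cite[chapter 3]{PL}, a link split by a sphere is determined up to isotopy by the isotopy classes of its two halves. Hence a link is determined by its blocks, and $L$ is isotopic to $M$.\qed

\section{Some remarks}

\subsection*{What the class contributes}

Only the homology class $[L]$ was used, so the theorem holds under the weaker hypothesis $\phi_*[L]=[M]$. Without any hypothesis on the class, lemma \ref{group} shows that $\psi$ preserves stabilisers, and so takes the cyclic group generated by $\lambda(x)$ onto that generated by $\lambda(\phi(x))$. This is in essence how Joyce recovers the peripheral structure \cite{Joyce}. The class selects the generator in each of these groups.

\subsection*{Unframed links}

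The same argument gives the quandle version considered in \cite{E1,E2}. Give each component of an oriented link the zero framing. In the fundamental quandle the initial point of a path may move over the whole torus, so the stabiliser of $x$ is the abelian group generated by $\mu(x)$ and $\lambda(x)$. The proofs of lemmas \ref{group} and \ref{cocycle} are unchanged, and $\theta(a,a)=\mu(x)$ for $a$ in the orbit of $x$.

Compose $\theta$ with the endomorphism $g\mapsto g\,\mu(x)^{-\ell(g)}$ of the stabiliser, where $\ell$ is linking number with the component of $x$. The result vanishes on the degenerate squares $(a,a)$, so it is defined on quandle homology, and its value on the class of the link is still $\lambda(x)$. Since $\psi$ preserves meridians it respects $\ell$, and corollary \ref{match} follows as before. Thus an oriented link, split or not, is determined by its quandle and its class in second quandle homology.

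\end{document}
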